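\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\title{On the Geometric Reconstruction of Geodesic Subspaces of $\R^N$:\\
One Extra Dimension Is Necessary and Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a compact geodesic subspace of $\R^N$ with finite distortion and
positive convexity radius can be recovered from a Hausdorff-close sample as a
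nearby polyhedron of the same homotopy type. This is known in the plane. We show
that it fails for every $N\ge40$: there is such a subspace, homeomorphic to a
finite simplicial complex, that is not homotopy equivalent to \emph{any}
polyhedron in $\R^N$. The obstruction is arithmetic, and it applies to every
method of reconstruction and every sampling density. We then show that, for
$N\ge5$, one more coordinate always suffices. Under an explicit sampling
condition in terms of distortion and convexity radius, an algorithm returns a
homotopy equivalent, Hausdorff-close polyhedron in $\R^{N+1}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A finite set of points near an unknown shape $X\subset\R^N$ can be put to two
uses. A \emph{topological} reconstruction computes invariants of $X$, or an
abstract complex with its homotopy type. A \emph{geometric} reconstruction
returns a Euclidean set that is homotopy equivalent to $X$ and close to it in the
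Hausdorff distance. The output is normally a \emph{polyhedron}, by which we mean
a finite union of Euclidean simplices. Other usual outputs, such as finite unions
of balls, have the homotopy types of polyhedra in the same space.

Fasy, Komendarczyk, Majhi and Wenk~\cite{FKMW} proposed the distortion $\delta$
and the convexity radius $\rho$ as sampling parameters for both problems. These
parameters allow corners and branching. For subspaces with $\delta<\infty$ and
$\rho>0$, they recovered the homology and homotopy groups in every dimension, and
they gave a geometric reconstruction in the plane. They left open the geometric
reconstruction of higher-dimensional simplicial complexes.

We show that this problem has no solution in general, because the required output
need not exist. We also show that it has a solution once the output may use one
additional coordinate.

\subsection{Review of Related Works}

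Table~\ref{tab:compare} places our two results among earlier ones.

\begin{table}[tbh]
\centering\small
\caption{Reconstruction of the homotopy type of $X\subset\R^N$.}\label{tab:compare}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Authors} & \textbf{Space $X$} & \textbf{Output}\\ \hline
Niyogi et al.~\cite{NSW} & smooth submanifolds & union of balls in $\R^N$\\
Chazal et al.~\cite{CCL} & offsets, positive $\mu$-reach & union of balls in $\R^N$\\
Fasy et al.~\cite{FKMW} & $\delta<\infty$, $\rho>0$, $N=2$ & polyhedron in $\R^2$\\
Komendarczyk et al.~\cite{KMM} & planar graphs & polyhedron in $\R^2$\\
Komendarczyk et al.~\cite{KMT} & curvature bounded above & abstract complex\\ \hline
Theorem~\ref{thm:main} & $\delta<\infty$, $\rho>0$, $N\ge40$ & none in $\R^N$, in general\\
Theorem~\ref{thm:recon} & $\delta<\infty$, $\rho>0$, $N\ge5$ & polyhedron in $\R^{N+1}$\\ \hline
\end{tabular}
\end{table}

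\paragraph{Offsets and Shadows.}
The methods of \cite{NSW,CCL} need a lower bound on the gradient of the distance
function near $X$. Without one, the homotopy type can still be recovered from a
Vietoris--Rips complex if the length metric has curvature bounded
above~\cite{KMT}. To return to $\R^N$ one takes the shadow of the complex. This
succeeds in the plane~\cite{FKMW,KMM}. In higher dimensions, Kawamura, Majhi and
Mitra~\cite{KaMM} prove limit theorems for shadows, and ask whether a single
shadow at a small scale has the right homotopy type.

\paragraph{Polyhedral Models.}
A compact absolute neighborhood retract (ANR) has the homotopy type of a finite
complex, by West's theorem~\cite{West}. The work of Miller~\cite{Miller},
Quinn~\cite{Quinn} and \v{S}tan'ko~\cite{Stanko} provides such a complex in the
same Euclidean space when the codimension is at least three and $N\ge6$.
Codimension two is more delicate. Embedded cells can be approximated by piecewise
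linear (PL) ones~\cite{Venema}, but some surfaces of positive genus in $\R^4$
cannot~\cite{Matsumoto}. There are also complexes that embed in a Euclidean space
topologically but not piecewise linearly, such as the suspension of the
Poincar\'e sphere in $\R^5$; see~\cite{MTW}. Each of these examples is still
homotopy equivalent to a polyhedron in the same space. We know of no earlier
compact ANR in $\R^N$ for which this fails.

\subsection{Our Contribution}

Section~\ref{sec:background} collects definitions and the classical results that
we use.

In Section~\ref{sec:obstruction} we prove our main result,
Theorem~\ref{thm:main}. For $N\ge40$, we construct a geodesic subspace
$X\subset\R^N$ with $\delta<\infty$ and $\rho>0$ whose homotopy type is not that
of any polyhedron in $\R^N$. The space is a compact manifold with one disc
attached, and the disc is wild at a single point. Thus a finite complex can embed
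topologically in $\R^N$ although no complex homotopy equivalent to it embeds
piecewise linearly.

The idea is as follows. The complement of a polyhedron has the homotopy type of a
finite complex, so suitable classes in its mod $3$ cohomology lift to twisted
classes over a number field. For the complement of a wild set, they need only
lift to the $3$-adic completion. We choose the homotopy type of $X$ so that such
a lift gives a non-zero solution of $2p^2+q^2=0$. This equation has one over the
$3$-adic numbers, and none over the relevant cyclotomic field. The gap between
finite and infinite homology equivalences is familiar from the localizations of
Bousfield~\cite{Bousfield} and Levine~\cite{Levine}. Our realization of a
prescribed complement follows Kervaire's construction of knots~\cite{Kervaire},
and the length metric is corrected by Nash's twisting~\cite{Nash}.

In Section~\ref{sec:recon} we show that a compact connected ANR in $\R^N$,
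$N\ge5$, has arbitrarily small polyhedral neighborhoods in $\R^{N+1}$ of its own
homotopy type. This leads to Algorithm~\ref{alg}, which reconstructs $X$ from a
sample $S$ whenever $d_H(X,S)<\eps\le\rho/(216\delta^3)$
(Theorem~\ref{thm:recon}).

\section{Notation and Background}\label{sec:background}

\subsection{Geodesic Subspaces, Distortion, Convexity Radius}

We write $X^\eps$ for the open $\eps$-neighborhood of a Euclidean set $X$, and
$d_H$ for the Hausdorff distance. The \emph{length metric} $d_L(x,y)$ is the
infimum of the lengths of paths in $X$ from $x$ to $y$. We call $X$ a
\emph{geodesic subspace} if the infimum is always finite and attained. Its
\emph{distortion} is $\delta=\sup_{x\ne y}d_L(x,y)/|x-y|$.

\begin{definition}[Convexity Radius \cite{Hausmann,FKMW}]\label{def:rho}
The \emph{convexity radius} $\rho$ is the supremum of the numbers $r$ with the
following properties.
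\begin{enumerate}
\item[(i)] Points at distance $d_L<2r$ are joined by a unique shortest path.
\item[(ii)] If $x,y,z$ have mutual distances $d_L<r$ and $v$ lies on the shortest
path from $x$ to $y$, then $d_L(v,z)\le\max\{d_L(x,z),d_L(y,z)\}$.
\item[(iii)] Unit-speed shortest paths $\gamma,\gamma'$ from a common point
satisfy $d_L(\gamma(ts),\gamma'(ts'))\le d_L(\gamma(s),\gamma'(s'))$ for
$0\le s,s'<r$ and $0\le t\le1$.
\end{enumerate}
\end{definition}

If $(X,d_L)$ is compact and locally $\mathrm{CAT}(\kappa)$, then $\rho>0$.
Indeed, balls of a uniform small radius are convex and uniquely
geodesic~\cite[II.1.4]{BH}. Property (iii) follows by comparison, since radial
contraction of a hemisphere is $1$-Lipschitz. We also use Lytchak's
theorem~\cite{Lytchak}: a compact Euclidean set of positive reach is locally
$\mathrm{CAT}(\kappa)$ in its length metric, for some $\kappa$.

\begin{lemma}[Retraction]\label{lem:retract}
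Let $X\subset\R^n$ be a compact geodesic subspace with distortion at most
$\delta$ and with $\rho>0$. Let $d(y)$ be the distance from $y$ to $X$. There is
a retraction $r\colon X^{\rho/(6\delta)}\to X$ such that $d\le\frac52\delta\,d(y)$
on the segment from $y$ to $r(y)$.
\end{lemma}

\begin{proof}
Closed $d_L$-balls of radius less than $\rho/2$ are convex by (i) and (ii). Short
geodesics depend continuously on their endpoints, by uniqueness and compactness.
Order the points of $X$. Repeated geodesic coning assigns a singular simplex to
each finite subset of such a ball. These simplices are compatible with faces, and
each stays in every such ball containing its vertices.

Cover $X^{\rho/(6\delta)}\setminus X$ by the open sets $\{y:|y-x|<2d(y)\}$, for
$x\in X$, and take a subordinate locally finite partition of unity. Use its
values as barycentric coordinates to define $r(y)$. The vertices involved lie
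within $d_L$-distance $3\delta d(y)<\rho/2$ of a point of $X$ nearest to $y$.
Hence $|r(y)-y|\le4\delta d(y)$, and $r$ extends continuously by the identity on
$X$. On the segment, $d\le\frac12(d(y)+|r(y)-y|)\le\frac52\delta d(y)$.
\end{proof}

\subsection{Local Coefficients, Thickenings}

Let $\zeta_n=e^{2\pi i/n}$, and let $\cO$ be the localization of $\Z[\zeta_{27}]$
at its prime above $3$. This is a discrete valuation ring, with maximal ideal
$\m$ and residue field $\F=\F_3$. A character $\chi$ of a fundamental group, with
values in the $27$th roots of unity, defines a rank one local system $\cO_\chi$.
Its reduction modulo $\m$ is the constant system $\F$.

\begin{lemma}[Lifting]\label{lem:lift}
Let $C$ be a bounded cochain complex of finitely generated free $\cO$-modules.
\begin{enumerate}
\item[(a)] If $H^j(C/\m)=0$, then $H^j(C)=0$ and $H^{j-1}(C)\to H^{j-1}(C/\m)$ is
onto.
\item[(b)] If a map of such complexes is onto on $H^j$ and injective on $H^{j+1}$
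modulo $\m$, then the same is true over $\cO$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use the long exact sequence of multiplication by a generator of $\m$,
and Nakayama's lemma. For (b), apply (a) to the mapping cone.
\end{proof}

In this paper a \emph{thickening} is a compact, smooth, stably parallelized
manifold $\cT$ of dimension $n\ge40$ that is a regular neighborhood of a spine of
dimension at most $17$. We allow finitely many disjoint compact $(n-1)$-manifolds
in $\partial\cT$, called \emph{faces}, each of which meets the spine in a spine of
its own. The closure of the rest of the boundary is the \emph{side}. The
complement of the spine deformation retracts to the side. By general position,
the inclusion of the side in $\cT$ is therefore $22$-connected.

Attaching a cell of dimension $k\le17$ to $\cT$ can be realized, up to homotopy,
by attaching a $k$-handle to the side, so that the result is again a thickening.
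This is ordinary surgery below the middle dimension~\cite[Chapter~1]{WallBook}.
One moves the attaching map to an embedding in the side, and frames it so that
the stable parallelization extends. By general position, the handle can be kept
off a regular neighborhood of a given subcomplex of the side of dimension at most
two. Corners are rounded without comment.

\subsection{Finiteness, Ends}\label{subsec:ends}

The following results are needed only in Section~\ref{sec:recon}.
\begin{itemize}
\item (West~\cite{West}) A compact ANR has the homotopy type of a finite complex.
\item (Wall~\cite{Wall}) So does a connected CW complex whose fundamental group
$\Gamma$ is finitely presented and whose chain complex over $\Z\Gamma$ is chain
equivalent to a finite free complex.
\item (Siebenmann~\cite{Siebenmann}; see~\cite{Guilbault}) Let $M$ be a one-ended
open PL manifold of dimension at least $6$. Suppose that it has a cofinal
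sequence of connected closed PL submanifold neighborhoods of infinity, each of
finite homotopy type. Suppose also that their fundamental groups are
\emph{stable}, that is, pro-isomorphic to a constant sequence. Then $M$ is the
interior of a compact PL manifold.
\item (\v{S}tan'ko~\cite{Stanko}; see~\cite{DV}) A compact $X\subset\R^n$ with
$\dim X\le n-3$ has embeddings arbitrarily close to the inclusion whose images
$X'$ have embedding dimension at most $n-3$. In particular, $U\setminus X'\to U$
is bijective on $\pi_0$ and $\pi_1$ for every open $U\subset\R^n$.
\end{itemize}

\section{An Obstruction to Geometric Reconstruction}\label{sec:obstruction}

We first build low-dimensional complexes that carry the quadratic form
$2p^2+q^2$. We then thicken them to a subset of $\R^N$ and correct its length
metric. Finally, we show that no polyhedron in $\R^N$ has the resulting homotopy
type.

\subsection{A Telescope and a Quadratic Form}

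Let $C$ be a circle, let $\mu$ generate $\pi_1(C)$, and put
$\Lambda=\Z[\mu^{\pm1}]$ and $\Phi=1+\mu+\mu^2$. Form $A_1$ from $C$ by wedging
on a $2$-sphere $a$ and attaching a $3$-cell along $\Phi a$. Form
$A_2\supset A_1$ by doing the same with a second sphere $b$. Then $\pi_2(A_2)$ is
free over $\Lambda/\Phi$ on $a$ and $b$. The homology $H_*(A_i,C)$ is $(\Z/3)^i$,
concentrated in degree two.

Identify $\Z a\oplus\Z b$ with the ring $R=\Z[\sqrt{-2}]$ by setting $a=1$ and
$b=\sqrt{-2}$. Multiplication by $\gamma\in R$ is realized by a self-map of $A_2$
that fixes $C$. Using Whitehead products, put
\[
w_0=2[a,a]+[b,b],\qquad w=3(1-\mu)w_0\qquad\text{in }\pi_3(A_2).
\]
For $\gamma=k+l\sqrt{-2}$ we have $\gamma a=ka+lb$ and $\gamma b=-2la+kb$. The
Whitehead product on $\pi_2$ is bilinear and symmetric, and $\mu^3$ acts
trivially on $\pi_2$. It follows that
\begin{equation}\label{eq:norm}
\gamma_*w_0=\gamma\bar\gamma\,w_0,\qquad \Phi w=0 .
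\end{equation}
Let $L=A_2\cup_w e^4$.

Put $\lambda=1+\sqrt{-2}$, so that $\lambda\bar\lambda=3$. Glue two copies
$L^0,L^1$ of $L$ along $C$. Attach $A_2\times[0,1]$ by $\lambda\colon A_2\to L^0$
at one end, by $\bar\lambda^2\colon A_2\to L^1$ at the other, and by projection
on $C\times[0,1]$. Superscripts will indicate the copy, and $e^{(0)},e^{(1)}$ are
the two copies of $e^4$. In the subcomplex without these two cells,
\eqref{eq:norm} gives $3w_0^0=9w_0^1$, and hence
\[
w^0=3w^1=(3-\Phi)w^1 .
\]
So the class $e^{(0)}-(3-\Phi)e^{(1)}$, in $\pi_4$ relative to that subcomplex,
lifts to the absolute $\pi_4$. Attach a $5$-cell along a lift, and call the
result $Q$.

Glue copies $Q_j$, $j\in\Z$, by identifying $L^1\subset Q_j$ with
$L^0\subset Q_{j+1}$. Let $T$ be their union, and $T_+$ the union of those with
$j\ge0$. We regard $A_1\subset L=L^0\subset Q_0$ as a subcomplex of $T_+$. All
cells outside $C$ have dimension at least two.

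\begin{lemma}[Telescope]\label{lem:tel}
The pairs $(T,C)$ and $(T_+,A_1)$ have zero integral homology.
\end{lemma}

\begin{proof}
The element $3-\Phi$ vanishes at $\mu=1$. Relative to the copies of $A_2$ and the
cylinders, the boundary of the $5$-cell of $Q_j$ is therefore the $j$th copy of
$e^4$. So these cells cancel in homology. By Mayer--Vietoris, the homology of the
rest relative to $C$ consists of the cokernel (in degree two) and the kernel (in
degree three) of
\[
\bigoplus_j R/3\longrightarrow\bigoplus_j R/3,\qquad
z_j\longmapsto(\lambda z)_j-(\bar\lambda^2z)_{j+1}.
\]
We have $R/3=R/\lambda\times R/\bar\lambda$. On the second factor the map is
bijective. On the first it is a unit times the shift. The shift is bijective for
$j\in\Z$. For $j\ge0$ it is injective, with cokernel $\Z/3$ generated by $a$ in
the zeroth copy. This class also generates $H_2(A_1,C)$.
\end{proof}

Let $M_n=S^1\cup_n e^2$ be the Moore space with fundamental group $\Z/n$. Write
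$t$ for the generator of $\pi_1(M_9)$, and $e$ for a lift of the $2$-cell to the
universal cover. The cycle $(1-t^3)e\in\pi_2(M_9)$ is killed by $1+t^3+t^6$. So
there is a map $A_1\to M_9$ with $\mu\mapsto t^3$ and $a\mapsto(1-t^3)e$. Define
\[
B=M_9\cup_{A_1}L .
\]
This is a finite $4$-complex, and $\pi_1(B)=\langle t\rangle\cong\Z/9$.

\begin{lemma}[Anisotropy]\label{lem:aniso}
Let $\sigma$ be a character of $\pi_1(B)$ of order $9$. If
$c\in H^2(B;\cO_\sigma)$ and $c^2=0$, then $c$ restricts to zero on $M_9$.
\end{lemma}

\begin{proof}
Evaluate $c$ on based spheres, and put $p=c(a)$ and $q=c(b)$. The action of $\mu$
multiplies these values by a primitive cube root of unity $\omega$. The sum of
Whitehead products $w$ vanishes in $B$. Its terms therefore define a map to $B$
from a connected sum of copies of $S^2\times S^2$. On this manifold $c^2$
evaluates to
\[
\pm6(1-\omega^2)(2p^2+q^2).
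\]
The prime $2$ is unramified in $\Q(\zeta_{27})$, so $-2$ is not a square in this
field. Hence $p=q=0$. Since $p=(1-\omega)c(e)$, the class $c$ vanishes on the
$2$-cell of $M_9$.
\end{proof}

\subsection{A Self-Similar Embedding}

Let $J=S^6\cup e^{12}$, with the cell attached by the Whitehead square. If $u$
generates $H^6(J)$, then $u^2$ is twice a generator. For $n=3$ and $n=9$, let
$E_n$ be the $2$-complex of the presentation
\[
\langle\, t,x,y\mid t^9,\ x^n,\ t^{-1}xy^3,\ [x,y]\,\rangle .
\]
It contains a copy of $M_9$ on the generator $t$, and a copy of $M_n$ on $x$.
Gluing along the copy on $t$, set
\[
Y_n=(E_n\times M_2)\cup_{M_9}(B\times J).
\]
This complex has dimension $16$. We have
\[
\pi:=\pi_1(Y_3)=G\times\Z/2,\qquad
G=\langle x\rangle\times\langle y\rangle\cong\Z/3\times\Z/27,
\]
and $t=xy^3$ has order $9$ in $G$.

Fix a map $M_9\to M_3$ that is the identity on the circle. Applied to the copy on
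$x$, it gives a map $Y_9\to Y_3$ that is onto on $\pi_1$, and a pushout
\begin{equation}\label{eq:pushout}
Y_3=Y_9\cup_{M_9\times M_2}(M_3\times M_2).
\end{equation}
The map $Y_9\sqcup M_3\sqcup M_2\to Y_3$ will model a manifold with three
boundary components. For a $\Z\pi$-module $A$, let $\cH_*(A)$ and $\cH^*(A)$ be
the relative homology and cohomology of this map. Let $\Z_{(3)}^-$ be the
$3$-local integers, with $\pi$ acting through the sign of $\Z/2$.

\begin{lemma}[Homology of the Model]\label{lem:model}
The following hold.
\begin{enumerate}
\item[(a)] $\cH^j(A)=0$ for $j\ge6$ and every $A$.
\item[(b)] $\cH_1(\Z)\cong\Z^2$, and $\cH_{j+1}(\Z)\cong H_j(M_9\times M_2)$ for
$j\ge1$.
\item[(c)] $\cH_1(\Q\pi)$ has dimension $135$.
\item[(d)] $\cH_2(\Z_{(3)}^-)\cong\Z/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over the universal cover of $Y_3$, the three spaces have $1$, $54$ and $81$
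components. This gives (c). For the rest, \eqref{eq:pushout} lets us replace the
map by
\[
(M_9\times M_2)\sqcup M_3\sqcup M_2\longrightarrow M_3\times M_2 .
\]
Its mapping cone has dimension five, which gives (a). The map from
$M_3\sqcup M_2$ is bijective on integral homology in positive degrees, which
gives (b). Finally, $H_*(M_2;\Z_{(3)}^-)$ is concentrated in degree two. With
these coefficients, then, $H_2(M_3\times M_2)$ comes from $M_2$, and the only
non-zero first homology group is $H_1(M_3)=\Z/3$. This gives (d).
\end{proof}

Let $D$ be the closed unit disc in $\R^{N-2}$.

\begin{lemma}[Self-Similar Embedding]\label{lem:embed}
Let $N\ge40$. There are a compact smooth $N$-dimensional submanifold
$W_0\subset\R^N$ and an embedding $h\colon D\to\R^N$ with the following
properties.
\begin{enumerate}
\item[(a)] The map $h$ is a smooth immersion on $D\setminus0$. It is transverse
to $\partial W_0$, and $h^{-1}(W_0)=\partial D$.
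\item[(b)] Near $0$ we have $h(z/2)=h(z)/2$. On $D\setminus0$ there is an
orthonormal normal frame that is invariant under $z\mapsto z/2$ near $0$.
\item[(c)] The set $X_0=W_0\cup h(D)$ is homotopy equivalent to a compact
orientable $N$-manifold $W_1$. There are $22$-connected maps $W_1\to Y_3$ and
$\partial W_1\to Y_9\sqcup M_3\sqcup M_2$, compatible up to homotopy.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a contractible diagram.}
Let $Z=(M_9\times M_2)\cup_{M_9}B$. There is a map $E_9\to M_9$ that collapses
$y$ and is the identity on both copies of $M_9$. Together with the projection
$B\times J\to B$, it gives a map $Y_9\to Z$. We also have $L\to B\subset Z$.

Map $C$ to $Y_9$ by $x^3$, to $Z$ by $t^3$, and to $L$ and $Q$ by inclusion.
These maps are compatible. A prime will denote the result of attaching a $2$-cell
along $C$. The map $Y_9\to Y_3$ extends to $Y_9'$. Consider the tree of spaces
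formed by the two rows below, which share the vertex $Y_3$:
\[
\mathrm{pt}\leftarrow M_3\to Y_3\leftarrow M_2\to\mathrm{pt},
\]
\[
Y_3\leftarrow Y_9'\to Z'\leftarrow L'\to Q_0'\leftarrow L'\to Q_1'\leftarrow\cdots .
\]
We call the sources of arrows \emph{edge spaces}, and the targets \emph{vertex
spaces}.

We have $Z\cup_LT_+=(M_9\times M_2)\cup_{A_1}T_+$. By \eqref{eq:pushout}, the
homotopy colimit of the second row is $(M_3\times M_2)\cup_{A_1}T_+$. The first
row adds cones on $M_3$ and $M_2$. This replaces $M_3\times M_2$ by
$M_3\wedge M_2$, which is simply connected and acyclic, hence contractible. The
homotopy colimit of the whole tree is thus $T_+/A_1$. It is contractible by
Lemma~\ref{lem:tel}.

\emph{Step 2: thickening the diagram.}
View an $N$-ball as the union of $S^1\times D^{N-1}$ and a cancelling $2$-handle
$H=D^2\times D^{N-2}$, with its standard parallelization. For $E=Y_9$ or $L$,
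attach handles to $S^1\times D^{N-1}$, away from $H$, following the cells of the
mapping cylinder of $C\to E$. This gives $N$-dimensional thickenings
$\cT(E)\simeq E$ and $\cT(E')=\cT(E)\cup H\simeq E'$. Choose also $N$-dimensional
thickenings of $M_3$ and $M_2$.

We replace each vertex space by an $(N+1)$-dimensional thickening, its
\emph{block}, whose faces are the thickened edge spaces. Let the vertex be $Z'$
or $Q'$, with edge spaces $E'$ and $F'$. Start from
\[
\bigl(\cT(E)\times[0,\tfrac13]\bigr)\cup\bigl(S^1\times D^{N-1}\times[0,1]\bigr)
\cup\bigl(\cT(F)\times[\tfrac23,1]\bigr),
\]
which thickens the homotopy pushout $E\cup_CF$. Attach handles to the side, away
from $H\times[0,1]$, following the mapping cylinder of the map to $Z$ or $Q$.
Then add $H\times[0,1]$. Use the same block for every $Q_j'$. For the other three
vertices, start from collars on the thickened edge spaces, and again follow the
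mapping cylinder. All cells used have dimension at most $17$.

Glue the blocks along their faces. By Step 1, the resulting manifold $\cN$ is
contractible. Its boundary is the union of the sides. By van Kampen's theorem,
$\partial\cN$ has the same fundamental group as $\cN$, so it is simply connected.

\emph{Step 3: recognizing the boundary.}
Glue the two faces of one $Q'$-block to each other. The result is a compact
orientable manifold whose infinite cyclic cover is homotopy equivalent to
$T\cup_CD^2$. This cover is contractible by Lemma~\ref{lem:tel}. So the manifold
is a homotopy circle, and the inclusion of its boundary is bijective on $\pi_1$.
Removing a tube around a generating circle leaves an $h$-cobordism. Since
$\mathrm{Wh}(\Z)=0$, the $s$-cobordism theorem shows that the manifold is
diffeomorphic to $S^1\times D^N$.

Consequently, $\cN$ is the union of a compact manifold $\cN_0$ and a copy of
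$[0,\infty)\times D^N$, on which the shift by one block is translation by one.
The manifold $\cN_0$ is contractible with simply connected boundary, so it is a
smooth ball. Compactify $\partial\cN$ by one point, using the chart
$(s,v)\mapsto2^{-s}v$ on $[0,\infty)\times S^{N-1}$. The result is diffeomorphic
to $\partial\cN_0=S^N$. In this chart the new point is the origin, and the shift
is multiplication by $\frac12$.

\emph{Step 4: the subspace.}
Let $W_0$ be the side of the $Y_3$-block. The belt spheres $0\times S^{N-3}$ of
the copies of $H$ sweep out a cylinder $S^{N-3}\times[0,\infty)$ in
$\partial\cN$. It starts on $\partial W_0$, is framed by the factor $D^2$, and is
eventually periodic. Adding the point at its end gives a disc, which we
parametrize by $z=2^{-s}v$ for $(v,s)\in S^{N-3}\times[0,\infty)$. This defines
$h$. Remove from $S^N$ a point outside $X_0$. By the disc theorem, we may assume
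that a small ball in our chart is a standard ball in $\R^N$. Then (a) and (b)
hold.

Let $W_1=W_0\cup H$, taken in the boundary of the $Y_3$-block. Both $W_1$ and
$X_0$ are obtained, up to homotopy, by attaching an $(N-2)$-cell to $W_0$ along
the belt sphere. The boundary of $W_1$ is
$\partial\cT(Y_9)\sqcup\partial\cT(M_3)\sqcup\partial\cT(M_2)$. The inclusions
into the block and into these three thickenings are the maps required in (c).
\end{proof}

\subsection{Correcting the Length Metric}

The set $X_0$ need not have a positive convexity radius, either at $h(0)$ or
along $h(\partial D)$. To deal with the first, we run Nash's
iteration~\cite{Nash} with estimates that are uniform over scales. We use his
decomposition lemma in the following form (see also~\cite{Sz}). There are linear
forms $\ell_i$ on $\R^N$, and smooth functions $\alpha_i$ on the cone of positive
definite forms, such that $\Sigma=\sum_i\alpha_i(\Sigma)^2\ell_i^2$ for every
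$\Sigma$ in the cone. The supports are locally finite, and at most $K=K(N)$ of
the $\alpha_i$ are non-zero at any point. We write $g_0$ for Euclidean metrics.

\begin{lemma}[Twisting]\label{lem:nash}
Let $h$ be as in Lemma~\ref{lem:embed}, and let $D_1\subset D$ be a smaller
concentric disc. Then $h$ is a uniform limit of bi-Lipschitz embeddings
$f\colon D\to\R^N$ that equal $h$ outside $D_1$, are $C^1$ on $D\setminus0$, and
satisfy $f^*g_0=g$ there, for a smooth Riemannian metric $g$ on $D$.
\end{lemma}

\begin{proof}
Self-similarity and compactness show that $h$ is bi-Lipschitz. Choose a smooth
metric $g$ that equals $h^*g_0$ outside $D_1$, exceeds it on
$\operatorname{int}D_1\setminus0$, and is a large constant multiple of $g_0$
near $0$.

Say that a smooth function on $D\setminus0$ has \emph{weight} $s$ if its $k$th
derivatives are $O(|z|^{s-k})$ for every $k\ge0$. Call a bi-Lipschitz map $f$
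\emph{admissible} if:
\begin{itemize}
\item it has weight $1$, and equals $h$ outside a compact subset of
$\operatorname{int}D_1$;
\item it has an orthonormal normal frame $\nu_1,\nu_2$ of weight $0$;
\item its defect $\Delta=g-f^*g_0$ is uniformly positive definite on each
concentric punctured disc smaller than $D_1$.
\end{itemize}
The map $h$ is admissible.

Let $f$ be admissible. Choose a smooth cutoff $0\le\kappa\le1$, supported in
$\operatorname{int}D_1$, that equals $1$ near $0$ and wherever
$|\Delta|\ge\frac12\|\Delta\|_\infty$. The map
$\Psi(z)=(z/|z|,\cos\log|z|,\sin\log|z|)\in\R^N$ has weight $0$, and
$|z|^2\Psi^*g_0=g_0$. So $\Delta=|z|^2\Psi^*\Sigma$ for a field $\Sigma$ of forms
on $\R^N$ of weight $0$, which we take to be Euclidean on the normal spaces of
$\Psi$. On the support of $\kappa$, its values lie in a compact set of positive
definite forms. The decomposition lemma gives a finite sum
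\[
\tfrac12\kappa^2\Delta=\sum_i a_i^2\,d\psi_i^2 .
\]
Here $a_i$ has weight $1$, the function $\psi_i=\ell_i\circ\Psi$ has weight $0$,
and at most $K$ terms are non-zero at any point.

For one term $a^2d\psi^2$ and a large number $n$, put
\[
f'=f+\frac an\bigl(\nu_1\cos n\psi+\nu_2\sin n\psi\bigr).
\]
The weights give the uniform estimates
\[
f'-f=O(|z|/n),\qquad df'-df=a\,\nu\,d\psi+O(1/n),\qquad
f'^*g_0=f^*g_0+a^2d\psi^2+O(1/n).
\]
Here $\nu$ is a unit normal field, and the errors vanish off the support of $a$.
The maps on the segment from $f$ to $f'$ are uniformly immersive. So finitely
many projections and orthonormalizations carry $\nu_1,\nu_2$ to a normal frame of
$f'$ of weight $0$.

To see that $f'$ is bi-Lipschitz for large $n$, take $|z'|\le|z|$ and a small
$c>0$ depending on $f$. If $|z-z'|\ge c|z|$, use the first estimate. Otherwise,
project to the tangent plane of $f$ at $z$. The projection of $f(z)-f(z')$ has
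length comparable to $|z-z'|$. The displacement $f'-f$ is normal, so it
contributes only $O(|z-z'|/n)$.

Adding all the terms in turn, and then repeating the process, we get admissible
maps $f_0=h,f_1,f_2,\dots$ with
\[
\|\Delta_{j+1}\|_\infty\le\tfrac23\|\Delta_j\|_\infty,\qquad
\|df_{j+1}-df_j\|_\infty\le(K+1)\|\Delta_j\|_\infty^{1/2},\qquad
|f_{j+1}-f_j|\le\eta_j|z| .
\]
Each $\eta_j>0$ can be prescribed once $f_j$ is known. The limit $f$ is
Lipschitz, is $C^1$ off $0$, and satisfies $f^*g_0=g$.

It remains to bound $|f(z)-f(z')|$ from below. Let $g\ge16c_0^2g_0$. The first
two bounds determine in advance an index $j$ for which $|df_j(v)|\ge3c_0|v|$ and
$\|df-df_j\|_\infty\le c_0$. Since $f_j$ has weight $1$, there is $c>0$ such that
$|f_j(z)-f_j(z')|\ge2c_0|z-z'|$ whenever $|z-z'|\le c|z|$. For these pairs, $f$
satisfies the same bound with $c_0$. For the other pairs, it suffices to choose
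$\sum_{i\ge j}\eta_i$ small.
\end{proof}

\begin{lemma}[Geodesic Model]\label{lem:geodesic}
The set $X_0$ is homeomorphic to a compact geodesic subspace $X\subset\R^N$ that
has finite distortion and is locally $\mathrm{CAT}(\kappa)$ in its length metric.
In particular, $\rho(X)>0$.
\end{lemma}

\begin{proof}
Near $h(\partial D)$, choose coordinates in $S^{N-3}\times(-2,2)\times\R^2$, with
last two components $s$ and $v$, such that $W_0=\{s\ge0\}$ and
$h(D)=\{s\le0,\ v=0\}$. Add the horn $\{-1\le s\le0,\ |v|\le(s+1)^2\}$, and round
the corner at $s=0$, $|v|=1$. This does not change the homeomorphism type.

Near its tip, the new set is $\{|v|\le k(s)\}$, where $k(s)=\max(s+1,0)^2$. It
satisfies Federer's criterion for positive reach: for points $p,q$ of the set,
$q-p$ lies within $O(|q-p|^2)$ of the tangent cone at $p$. At boundary points
with $v\ne0$, this holds because $|v|-k(s)+s^2$ is convex and the gradient of
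$|v|-k(s)$ has length at least one. At points with $s\le-1$, it holds because $k$
vanishes there to first order. The property is preserved by smooth changes of
coordinates~\cite[4.18, 4.19]{Federer}.

Choose concentric discs $D_1\subsetneq D_2\subsetneq D_3$ whose images miss the
horn. Replace $h$ by a map $f$ from Lemma~\ref{lem:nash}, close enough to $h$ to
create no new intersections. Call the resulting set $X$.

The compact set $X\setminus f(\operatorname{int}D_2)$ has positive reach. So it
is locally $\mathrm{CAT}(\kappa)$, and its length metric is locally comparable to
the Euclidean one. The map $f$ preserves the lengths of paths in $(D,g)$. This is
clear for paths that avoid $0$, and the length of any path is the sum of the
lengths of its excursions from $0$. So along $f(\operatorname{int}D_3)$ the
length metric is locally that of a smooth Riemannian manifold. It is comparable
to the Euclidean metric because $f$ is bi-Lipschitz. The interiors of these two
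parts cover the compact connected set $X$, and the lemma follows.
\end{proof}

\subsection{Non-Existence of a Polyhedral Model}

Suppose, for a contradiction, that some polyhedron in $\R^N$ is homotopy
equivalent to $X_0$. Let $W$ be its regular neighborhood in $S^N$. Then
$W\simeq W_1$. We identify $\pi_1(W)$ with $\pi$, and the cohomology of $W$ with
that of $Y_3$ in degrees at most $20$. Applying Lefschetz duality to both $W$ and
$W_1$, we get
\begin{equation}\label{eq:duality}
H_j(W,\partial W;A)\cong\cH_j(A),\qquad H^j(W,\partial W;A)\cong\cH^j(A)
\qquad(j\le20)
\end{equation}
for every $\Z\pi$-module $A$. We know nothing else about $\partial W$ in advance.

\begin{lemma}[Forced Linking]\label{lem:link}
The boundary of $W$ has three components $\partial_1,\partial_2,\partial_3$. The
images of their fundamental groups in $\pi$ have orders $162$, $2$ and $3$,
respectively. Let $V_i$ be the closure of the component of $S^N\setminus W$
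bounded by $\partial_i$. Then $H^3(V_1;\F)=H^4(V_1;\F)=0$. Moreover, there are
classes
\[
\varphi\in H^1(W;\Z/3),\qquad \xi\in H^1(V_1;\Z/9)
\]
such that $\varphi(t)\ne0$ and $\xi\equiv\varphi\pmod3$ on $\partial_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:model}(b,c), there are three boundary components, and their
preimages in the universal cover have $136$ components in all. So the indices of
the three images are divisors of $162$ with sum $136$. The only possibility is
$1+81+54$.

Now take coefficients in $\Z_{(3)}$. By Alexander duality and
Lemma~\ref{lem:model}(b), the group $\bigoplus_iH_j(V_i)$ is $\Z/9$ for $j=1$,
and zero for $2\le j\le4$. This gives the vanishing statement. It also shows that
one $H_1(V_i)$ is $\Z/9$ and the other two are zero.

Since $\pi=G\times\Z/2$, we have $H_1(W;\Z_{(3)}^-)=0$. By
Lemma~\ref{lem:model}(d), the group $H_1(\partial W;\Z_{(3)}^-)$ then has order
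at most $3$. The sign character is trivial on $\partial_3$, and $H_1(\partial_3)$
maps onto a group of order $3$. Hence $H_1(\partial_3)=\Z/3$. Put
$U=S^N\setminus\operatorname{int}V_3$. Mayer--Vietoris gives
$H_1(\partial_3)\cong H_1(V_3)\oplus H_1(U)$. So $H_1(V_3)=0$, and
$H_1(\partial_3)\to H_1(U)$ is an isomorphism.

Let $\varphi\colon G=H_1(W)\to H_1(U)\cong\Z/3$ be induced by inclusion. It is
non-zero on the image of $H_1(\partial_3)$, hence on an element of order $3$. All
such elements lie in $\langle x,y^9\rangle$. Therefore
$\varphi(t)=\varphi(x)\ne0$.

Finally, $H_1(\partial_1)\to G\to\Z/3$ is onto. It factors through $H_1(V_1)$,
because $V_1\subset U$. So $H_1(V_1)=\Z/9$, and the map $H_1(V_1)\to\Z/3$ lifts
to the required class $\xi$.
\end{proof}

The complex $B$ need not map to $\partial_1$. The factor $J$ makes up for this,
by placing a copy of the cohomology of $B$ in degrees where $W$ and $\partial W$
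agree. Extend $u$ by zero from $(B\times J,B)$ to a class in $H^6(W;\Z)$. The
rest of $Y_3$ has dimension four. So for a $\Z_{(3)}\pi$-module $A$ and
$6\le j\le19$,
\begin{equation}\label{eq:high}
H^j(W;A)=H^{j-6}(B;A)\,u\ \oplus\ H^{j-12}(B;A)\,u^2 .
\end{equation}
Classes of degree at most four act on these groups through their restrictions to
$B$. Furthermore,
\begin{equation}\label{eq:low}
H^j(W;\F)\to H^j(B;\F)\ \text{ is onto for all $j$, and bijective for $j=3,4$.}
\end{equation}
For $j=1$ this is because $\varphi(t)\ne0$. For $j\ge2$ it is because $M_2$ is
$\F$-acyclic and $E_3$ has dimension two.

\begin{lemma}[Restriction to the Boundary]\label{lem:restrict}
For every finite $\Z_{(3)}G$-module $A$, the restriction
$H^j(W;A)\to H^j(\partial_1;A)$ is bijective for $6\le j\le19$.
\end{lemma}

\begin{proof}
In this range, restriction to the whole of $\partial W$ is bijective for all
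coefficients, by \eqref{eq:duality} and Lemma~\ref{lem:model}(a). In particular,
$H^6(\partial W;\F)=\F u$. So the reduction of $u$ is non-zero on exactly one
boundary component.

The pullback of $u$ to the universal cover $\widetilde W$ is non-zero modulo $3$.
Also, $t$ acts trivially on
$H^6(\partial\widetilde W;\F)\cong H^0(B;\F\pi)\,u$. But $t$ has order $9$, so it
moves every component lying over $\partial_2$ or $\partial_3$. These components
therefore have $H^6=0$ with coefficients in $\F$. Hence $u$ vanishes modulo $3$
on $\partial_2\sqcup\partial_3$.

By \eqref{eq:high} and \eqref{eq:low}, every mod $3$ class in our range is a
multiple of $u$. So $H^j(\partial_2\sqcup\partial_3;\F)=0$ there. The same holds
for $A$, since $G$ is a $3$-group and all composition factors of $A$ are $\F$.
\end{proof}

Let $\chi=\zeta_9^{\,\xi}$, a character of $\pi_1(V_1)$. The next lemma converts
it into a character of $W$.

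\begin{lemma}[Change of Character]\label{lem:theta}
There are a character $\sigma$ of $G$, with $\sigma(t)$ of order $9$, and a class
$\theta\in H^6(\partial_1;\cO_{\chi\sigma^{-1}})$ that reduces to $u$ modulo
$\m$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the cochain complex of $\partial_1$ with coefficients in
$\cO[G]\otimes\cO_\chi$. It is a finite free complex over $\cO[G]$, which is a
local ring with residue field $\F$. Replace it by a homotopy equivalent minimal
complex, whose rank in degree $j$ is $\dim H^j(\partial_1;\F)$. By
Lemma~\ref{lem:restrict} and \eqref{eq:high}, this rank is one for $j=6$ and
$j=7$. So the differential in degree six is multiplication by an element
$\tau\in\cO[G]$.

The complex $\mathcal C/\m$ computes $H^*(\partial_1;\F G)$. In degree six this
is $H^0(B;\F G)\ne0$. In degree seven it is $H^1(B;\F G)$, which vanishes because
$\pi_1(B)$ injects into $G$. By Lemma~\ref{lem:lift}(a), $H^6(\mathcal C)\ne0$.
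So $\tau$ has a non-zero annihilator. The characters of $G$ embed $\cO[G]$ in a
product of copies of $\cO$, so one of them sends $\tau$ to zero. Specializing
$\mathcal C$ along it gives the cochains with coefficients in
$\cO_{\chi\sigma^{-1}}$, for some $\sigma$. The basis vector in degree six is now
a cocycle. It defines $\theta$, up to sign.

To find the order of $\sigma(t)$, reduce modulo the ideal
$\mathfrak a=(1-\zeta_3)$. Then $\chi$ depends only on $\xi$ modulo $3$. By
Lemma~\ref{lem:link}, the character $\chi\sigma^{-1}$ becomes the restriction of
$\psi=\zeta_9^{\,\varphi}\sigma^{-1}\colon G\to(\cO/\mathfrak a)^\times$. By
Lemma~\ref{lem:restrict}, $\theta$ gives an element of
$H^0(B;(\cO/\mathfrak a)_\psi)$ that is non-zero modulo $\m$. This element is an
invariant unit, so $\psi(t)=1$. Thus
$\sigma(t)\equiv\zeta_9^{\pm1}\not\equiv1\pmod{\mathfrak a}$. All cube roots of
unity are $1$ modulo $\mathfrak a$, so $\sigma(t)$ has order $9$.
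\end{proof}

\begin{theorem}[No Geometric Reconstruction in $\R^N$]\label{thm:main}
For every $N\ge40$ there is a compact geodesic subspace $X\subset\R^N$, with
finite distortion and positive convexity radius, that is not homotopy equivalent
to any polyhedron in $\R^N$. Moreover, $X$ is homeomorphic to a finite simplicial
complex, and its length metric has curvature bounded above.
\end{theorem}

\begin{proof}
Take $X$ from Lemma~\ref{lem:geodesic}. It is homeomorphic to a compact smooth
manifold with a disc attached along a smooth sphere in the boundary, so it can be
triangulated. Suppose that it has a polyhedral model in $\R^N$, and keep the
notation above.

Let $\beta$ be the Bockstein of $0\to\Z/3\to\Z/27\to\Z/9\to0$. By
Lemmas~\ref{lem:link} and~\ref{lem:lift}(a), the class $\beta\xi\in H^2(V_1;\F)$
lifts to a class
\[
\alpha\in H^2(V_1;\cO_\chi),\qquad\text{and}\qquad
\alpha^2\in H^4(V_1;\cO_{\chi^2})=0 .
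\]
Here we use that $V_1$ is a finite complex.

Restriction to $\partial_1$, followed by multiplication by $\theta$ or by
$\theta^2$, gives maps
\[
H^j(W;\cO_\sigma)\to H^{j+6}(\partial_1;\cO_\chi),\qquad
H^j(W;\cO_{\sigma^2})\to H^{j+12}(\partial_1;\cO_{\chi^2}).
\]
They come from cochain maps, which modulo $\m$ induce multiplication by $u$ and
by $u^2$. By \eqref{eq:high}, \eqref{eq:low} and Lemma~\ref{lem:restrict}, both
reductions are onto for $j=2$ and bijective for $j=3,4$. By
Lemma~\ref{lem:lift}(b), the first map is onto for $j=2$, and the second is
injective for $j=4$.

We can therefore write $\alpha u=\theta c$ on $\partial_1$, with
$c\in H^2(W;\cO_\sigma)$. Then $\theta^2c^2=\alpha^2u^2=0$, so $c^2=0$. By
Lemma~\ref{lem:aniso}, $c$ vanishes on $M_9\subset B$. Reducing modulo $\m$ gives
\begin{equation}\label{eq:final}
(\beta\xi)\,u=\bar c\,u\quad\text{in }H^8(\partial_1;\F)=H^2(B;\F)\,u,
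\qquad\text{with }\bar c|_{M_9}=0 .
\end{equation}

On the other hand, Lemma~\ref{lem:restrict} gives $\xi u=\xi'u$ for a class
$\xi'\in H^1(B;\Z/9)$. Since $\xi\equiv\varphi$ on $\partial_1$, we have
$\xi'\equiv\varphi|_B\pmod3$. So $\xi'(t)$ generates $\Z/9$. The restriction of
$\xi'$ to $M_9$ then has no lift to $\Z/27$, which means that
$\beta\xi'|_{M_9}\ne0$. But $u$ is an integral class, so
$(\beta\xi)u=(\beta\xi')u$. This contradicts \eqref{eq:final}.
\end{proof}

\section{Geometric Reconstruction with One Extra Coordinate}\label{sec:recon}

We now show that the obstruction disappears in $\R^{N+1}$. We first prove that a
polyhedral model exists, and then find one from a sample.

\subsection{Polyhedral Neighborhoods}

Case (b) of the next lemma is known from~\cite{Quinn}. We include it because the
same proof covers it.

\begin{lemma}[Polyhedral Neighborhoods]\label{lem:nbhd}
Let $X\subset\R^n$ be a compact connected ANR, with $n\ge6$. Suppose that
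\begin{enumerate}
\item[(a)] $X\subset\R^{n-1}\times0$, or
\item[(b)] $U\setminus X\to U$ is bijective on $\pi_0$ and $\pi_1$ for every open
$U\subset\R^n$.
\end{enumerate}
Then $X$ has arbitrarily small polyhedral neighborhoods $P$ in $\R^n$ for which
$X\hookrightarrow P$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Put $k=n-1$ in case (a), and $k=n$ in case (b). Let $r$ be a neighborhood
retraction onto $X$. Choose a basis $U_1\supset U_2\supset\cdots$ of connected
neighborhoods of $X$ in $\R^k$, each the interior of a compact PL manifold in the
domain of $r$. We require $r|U_{i+1}$ to be homotopic to the inclusion in $U_i$,
relative to $X$. Put
\[
D_i=\bigl(U_i\times(-\tfrac1i,\tfrac1i)\bigr)\setminus X\ \text{ in case (a)},
\qquad D_i=U_i\setminus X\ \text{ in case (b)}.
\]
These are connected neighborhoods of infinity in $S^n\setminus X$, homotopy
equivalent to their closures there. We check the hypotheses of Siebenmann's
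theorem.

Write $U=U_i$ and $\Gamma=\pi_1(U)$. Alexander duality gives a chain equivalence
\[
C_*(U,U\setminus X;\Z\Gamma)\simeq C^{k-*}(X;\Z\Gamma).
\]
By West's theorem, this complex is equivalent to a finite free one. The same is
then true of $C_*(U\setminus X;\Z\Gamma)$. In case (b), Wall's theorem shows that
$D_i$ has finite homotopy type. The groups $\pi_1(D_i)=\pi_1(U_i)$ are
pro-isomorphic to $\pi_1(X)$, so they are stable.

\emph{Finiteness in case (a).}
The set $D_i$ is the union of two open sets $D_i^+$ and $D_i^-$, obtained by
deleting the points directly below $X$ and directly above $X$, respectively. Each
is homotopy equivalent to $U$, and their intersection is homotopy equivalent to
$U\setminus X$.

For a component $c$ of $U\setminus X$, let $\Gamma_c$ be the image of its
fundamental group in $\Gamma$. The module
$H_0(U\setminus X;\Z\Gamma)=\bigoplus_c\Z[\Gamma/\Gamma_c]$ is finitely
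presented. So there are finitely many components, and each $\Gamma_c$ is finitely
generated. By van Kampen's theorem, $\pi_1(D_i)$ is the fundamental group of a
finite graph of groups, with two vertex groups $\Gamma$ and with edge groups
$\Gamma_c$. Hence it is finitely presented.

Over $\Z\pi_1(D_i)$, the chain complexes of $D_i^+$ and $(D_i,D_i^+)$ are induced
from $C_*(U;\Z\Gamma)$ and $C_*(U,U\setminus X;\Z\Gamma)$, up to chain
equivalence. Both are equivalent to finite free complexes, so Wall's theorem
applies to $D_i$.

\emph{Stability in case (a).}
Let a hat denote the pullback of the universal cover of $X$ under $r$. The maps
$\pi_1(\hat U_{i+1})\to\pi_1(\hat U_i)$ are trivial. Consider the exact sequence
\[
H_1(\hat U_i)\to H_1(\hat U_i,\hat U_i\setminus\hat X)\to
H_0(\hat U_i\setminus\hat X)\to\Z\to0 .
\]
The second term does not depend on $i$, by excision. The first map therefore
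factors through $H_1(\hat U_{i-1})$, and vanishes for $i\ge2$. So for $i\ge2$ the
inclusions identify the sets of components of the spaces
$\hat U_i\setminus\hat X$. Let $\Theta$ be the graph with two vertices and one
edge for each such component.

Let $N_i\subset\pi_1(\hat D_i)$ be the normal subgroup generated by the loops in
$\hat D_i^+$ and in $\hat D_i^-$. These two sets are invariant under deck
transformations, so $N_i$ is also normal in $\pi_1(D_i)$. The quotient
$\pi_1(D_i)/N_i$ is an extension of $\pi_1(X)$ by $\pi_1(\Theta)$. So the bonding
maps are isomorphisms on these quotients. They are trivial on the subgroups
$N_i$. This proves stability.

By Siebenmann's theorem, the end of $S^n\setminus X$ has a PL collar. Adding $X$
to its subcollars gives a basis of polyhedral neighborhoods $P$ of $X$, with all
inclusions between them homotopy equivalences. For small $P$, the map
$\pi_*(X)\to\pi_*(P)$ is injective because $r$ is a retraction. It is onto
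because the inclusion of a sufficiently small $P'\subset P$ is homotopic to
$r|P'$. Whitehead's theorem finishes the proof.
\end{proof}

\subsection{Reconstruction from a Sample}

The neighborhoods just constructed depend on the unknown space $X$. However, the
sample is enough to certify that a given polyhedron is a correct answer. A
polyhedron or a PL map is \emph{rational} if it is given by rational coordinates.

\begin{algo}[Polyhedral Reconstruction]\label{alg}
The input is a finite set $S\subset\Q^n$ and rational numbers $\eps>0$ and
$\delta\ge1$.
\begin{enumerate}
\item From a fine cubical grid, form rational polyhedra $K_1,K_2,K_3$ with
\[
S^{2\eps}\subset K_1\subset S^{3\eps},\qquad
S^{11\delta\eps}\subset K_2\subset S^{12\delta\eps},\qquad
S^{34\delta^2\eps}\subset K_3\subset S^{35\delta^2\eps}.
\]
\item Enumerate the pairs $(P,q)$ in which $P\subset K_1$ is a rational
polyhedron with $S\subset P^{2\eps}$, and $q\colon K_2\to P$ is a rational PL
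map.
\item For all pairs in parallel, search for a homotopy in $P$ from $q|P$ to the
identity, and for a homotopy in $K_3$ from $q$ to the inclusion of $K_2$.
\item Return the first $P$ for which both searches succeed.
\end{enumerate}
\end{algo}

A search in Step 3 succeeds exactly when the homotopy exists. Indeed, two maps of
finite complexes are homotopic if and only if they have simplicial
approximations, on some iterated barycentric subdivision, that are joined by a
chain of contiguities~\cite[Section~3.5]{Spanier}.

\begin{theorem}[Geometric Reconstruction in $\R^{N+1}$]\label{thm:recon}
Let $X\subset\R^N$ be a compact geodesic subspace with distortion at most
$\delta$ and convexity radius $\rho>0$. Let $S\subset\Q^N$ be finite, let
$\delta\ge1$ and $\eps$ be rational, and suppose that
\[
d_H(X,S)<\eps\le\frac{\rho}{216\,\delta^3}.
\]
Put $n=\max\{N+1,6\}$. Then Algorithm~\ref{alg} halts and returns a polyhedron
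$P\subset\R^n$ with $d_H(X,P)\le4\eps$. The retraction of Lemma~\ref{lem:retract}
restricts to a homotopy equivalence $P\to X$. If $N\ge6$ and $\dim X\le N-3$,
then the same holds with $n=N$.
\end{theorem}

\begin{proof}
The sampling condition gives
\[
X^{\eps}\subset K_1\subset X^{4\eps},\qquad
X^{10\delta\eps}\subset K_2\subset X^{13\delta\eps},\qquad
X^{33\delta^2\eps}\subset K_3\subset X^{36\delta^2\eps}\subset X^{\rho/(6\delta)}.
\]
So $r$ is defined on $K_3$. By Lemma~\ref{lem:retract}, for $i=1,2$ the
straight-line homotopy from the inclusion of $K_i$ to $r|K_i$ stays in $K_{i+1}$.

Suppose that the algorithm returns $P$, with the map $q$. Applying $r$ to the
second homotopy of Step 3 gives $r\circ q|X\simeq\mathrm{id}_X$. Since $r|P$ is
homotopic to the inclusion in $K_2$, we also have
$q\circ r|P\simeq q|P\simeq\mathrm{id}_P$. So $r|P$ is a homotopy equivalence.
The inclusions $P\subset X^{4\eps}$ and $X\subset S^\eps\subset P^{3\eps}$ give
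the distance bound.

It remains to show that the algorithm halts. By Lemma~\ref{lem:nbhd}(a), there is
a polyhedron $P$ with $d_H(X,P)<\eps$ on which $r$ is a homotopy equivalence. In
the case $n=N$, apply Lemma~\ref{lem:nbhd}(b) instead, to the image of an
embedding $\iota$ given by \v{S}tan'ko's theorem. This gives the same conclusion,
because $r\circ\iota\simeq\mathrm{id}_X$ when $\iota$ is close to the inclusion.
A small perturbation of the vertices makes $P$ rational and preserves these
properties.

Let $q$ be a rational PL map homotopic to the composite of $r|K_2$ with a
homotopy inverse of $r|P$. Then $q|P\simeq\mathrm{id}_P$. As maps into $K_3$, we
have $q\simeq r\circ q\simeq r|K_2$, and the last map is homotopic to the
inclusion. So both searches succeed for the pair $(P,q)$.
\end{proof}

\section{Discussion}

For $N\ge40$, Theorems~\ref{thm:main} and~\ref{thm:recon} determine the least
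ambient dimension in which every compact geodesic subspace of $\R^N$ with finite
distortion and positive convexity radius has a polyhedral reconstruction. It is
$N+1$. In particular, no choice of sample, metric or scale makes the shadow of a
finite complex a valid reconstruction for this whole class. This remains true
under the curvature hypothesis of~\cite{KMT}, where an abstract Vietoris--Rips
complex does recover the homotopy type.

Two questions remain open. First, we have not tried to lower the bound $40$, and
we do not know the least dimension in which such an example exists. Our methods
say nothing about reconstruction within $\R^3$ or $\R^4$. Second,
Algorithm~\ref{alg} is an exhaustive search, and we give no bound on its running
time. It would be useful to have a direct and efficient construction of the
polyhedron in $\R^{N+1}$.

\end{document}
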